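\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Parametrizing flag varieties by rank one calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the generalized Chamber Ansatz of Marsh and Rietsch and of their parametrization of the totally nonnegative part of a flag variety $G/B^+$. The Chamber Ansatz is read off from a recursion in the maximal torus. The signs of the terms of this recursion do not change when a flag is moved a short distance along a simple root subgroup in the positive direction. This reduces both inclusions of the positivity theorem at once to the big cell. We use only the Bruhat decomposition and identities between $2\times2$ matrices, and assume no result on total positivity.
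\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a split, simply connected, semisimple group, such as $SL_d$, with opposite Borel subgroups $B^\pm=TU^\pm$ and Weyl group $W$. Each flag $p\in G/B^+$ lies in exactly one of the intersections
\[
\cR_{v,w}=B^-\dot vB^+/B^+\cap B^+\dot wB^+/B^+,\qquad v\le w,
\]
and can then be written as $p=z\dot wB^+$ with $z\in U^+$. Given a reduced expression $w=s_{i_1}\cdots s_{i_n}$, Marsh and Rietsch \cite{MR}, building on work of Deodhar \cite{Deo}, construct a second representative $g_1\cdots g_n$ of $p$, whose factors come from the simple $SL_2$-subgroups. They prove two main theorems about it. The generalized Chamber Ansatz \cite[Theorem~7.1]{MR}, which extends formulas from \cite{BFZ,BZ}, computes the factors from minors of $z$. The positivity theorem \cite[Theorem~11.3]{MR} says which products $g_1\cdots g_n$ represent totally nonnegative flags, and so parametrizes the cells conjectured by Lusztig \cite{Lus}.

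In this paper we prove both theorems in full by studying the torus elements $h_0,\dots,h_n$ defined by
\[
z\dot s_{i_1}\cdots\dot s_{i_k}\in U^-\dot v_{(k)}\,h_k\,U^+,\qquad v_{(k)}\in W,\quad h_k\in T.
\]
After constructing the factorization in Section~\ref{s:deodhar}, we show in Section~\ref{s:ansatz} that $\alpha_{i_k}^\vee(t_k)h_k=s_{i_k}(h_{k-1})$, where $t_k$ is a scalar attached to $g_k$. Evaluating fundamental weights on this equation gives the Chamber Ansatz.

The main simplification is in Section~\ref{s:totpos}. By the recursion, the positivity theorem says that $p$ is totally nonnegative if and only if every $h_k$ is positive. Now move $p$ by $x_i(\eps)$, where $x_i$ is a simple root subgroup and $s_iv<v$. Each of the two properties holds for $p$ if and only if it holds for $x_i(\eps)p$ for all small $\eps>0$. For the first this is because the totally nonnegative part is closed and stable under $x_i(\eps)$. For the second it comes down to the positivity of a single matrix entry, equal to $\eps$ or to $1+c\eps$. As $x_i(\eps)p\in\cR_{s_iv,w}$, the theorem follows by induction from the case $v=1$.

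\begin{rem}
The proof in \cite{MR} starts from Lusztig's description of the case $v=1$, which rests on the rank two braid transformations, and treats the two inclusions separately. One inclusion uses the signs of extremal weight coordinates, and a lemma from \cite{Rie} that reduction maps preserve nonnegativity. The other uses \cite[Lemma~11.8]{MR}, which places certain $\cR_{v,w}$ in Springer fibers. That lemma in turn needs the density of the open Deodhar component, an argument on Bruhat intervals and an analysis of weights. The induction above replaces both arguments. We also prove the case $v=1$ directly, without braid transformations.

The closest earlier work is Rietsch's first proof of the cell decomposition \cite{Rie}. The idea of pushing a flag into the big cell by small positive unipotent elements, compatibly with reduction, is taken from there (Lemmas~2 and~3 of the arXiv version). To construct nonnegative flags in $\cR_{v,w}$, however, that paper uses canonical bases (Lemma~6), as does the Kac--Moody generalization by Bao and He \cite{BH}. In He's lectures \cite{He} the action of $x_i(t)$ is used to exclude non-positive Deodhar components. What we add is that the deformation preserves the signs of all the $h_k$ for an \emph{arbitrary} real flag, so that it can be used in both directions.

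The underlying Lemma~\ref{l:sign} is a one-root analogue of a fact about locally convex curves and signed Bruhat cells in type $A$; see \cite{SS} and \cite[Theorem~3]{GS}. Recording chamber minors in a torus element is familiar from work on braid varieties, for instance \cite{GLS}.
\end{rem}

\section{Notation and standard facts}

Let $G$ be a split, connected, simply connected, semisimple group over a field $\K$. We identify varieties with their $\K$-points and put $\B=G/B^+$. For the structure theory recalled here see \cite{Spr,St}.

Fix a pinning, with homomorphisms $\varphi_i:SL_2\to G$ attached to the simple roots $\alpha_i$, $i\in I$, and let
\begin{gather*}
x_i(t)=\varphi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
y_i(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\\
\alpha_i^\vee(t)=\varphi_i\begin{pmatrix}t&0\\0&t\inv\end{pmatrix},\qquad
\dot s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
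\end{gather*}
For $w\in W$, the product of the $\dot s_i$ along a reduced expression depends only on $w$ and is denoted $\dot w$. Multiplying matrices, we find $\dot s_i\inv=\dot s_i\alpha_i^\vee(-1)$ and
\begin{align}
y_i(t)&=x_i(t\inv)\,\dot s_i\,\alpha_i^\vee(t)\,x_i(t\inv)&&(t\ne0),\label{e:bruhat}\\
\varphi_i\begin{pmatrix}a&b\\c&d\end{pmatrix}&=y_i(c/a)\,\alpha_i^\vee(a)\,x_i(b/a)&&(a\ne0).\label{e:gauss}
\end{align}
Conjugation by $\dot w$ carries the root subgroup of $\alpha$ to that of $w\alpha$, and $w\alpha_i$ is positive exactly when $ws_i>w$. For $i\ne j$ the subgroups $x_i(\K)$ and $y_j(\K)$ commute. We have $U^-=U^-_i\rtimes y_i(\K)$, where $U_i^-$ is the unipotent radical of the parabolic subgroup generated by $B^-$ and $x_i(\K)$. In particular $x_i(\K)$ normalizes $U^-_i$.

By the Bruhat decomposition, each double coset $U^+gU^+$, and likewise each double coset $U^-gU^+$, contains exactly one element of $N_G(T)$.

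\begin{defn}
For $g\in B^-\dot vB^+$, the \emph{torus part} $[g]\in T$ is the unique element such that $g\in U^-\dot v\,[g]\,U^+$.
\end{defn}

We write $h^\lambda$ for the value of a weight $\lambda$ at $h\in T$, and $w(h)=\dot wh\dot w\inv$. Let $\omega_i$ be the fundamental weights and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Then
\begin{equation}\label{e:weights}
s_i\omega_j=\omega_j\quad(j\ne i),\qquad s_i\omega_i=-\omega_i-\sum_{j\ne i}a_{ji}\,\omega_j.
\end{equation}
Let $\xi_i$ be a highest weight vector in the Weyl module $V(\omega_i)$. Under $\varphi_i$, the vectors $\xi_i$ and $\dot s_i\xi_i$ transform as the standard basis of $\K^2$. The \emph{generalized minor} $\Delta^{v\omega_i}_{w\omega_i}(g)$ is the coefficient of the extremal weight vector $\dot v\xi_i$ in the weight decomposition of $g\dot w\xi_i$. Since $U^+$ fixes $\xi_i$, and $U^-$ changes a weight vector only by terms of lower weight,
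\begin{equation}\label{e:minor}
\Delta^{v\omega_i}_{w\omega_i}(g)=[g\dot w]^{\omega_i}\qquad\text{whenever }g\dot w\in B^-\dot vB^+.
\end{equation}

\section{Deodhar components and their parametrizations}\label{s:deodhar}

The definitions and the proposition in this section are due to Deodhar \cite{Deo} and Marsh and Rietsch \cite[\S\S3--5]{MR}. We include their argument for completeness.

Fix a reduced expression $\bw$, say $w=s_{i_1}\cdots s_{i_n}$, and put $w_{(k)}=s_{i_1}\cdots s_{i_k}$.

\begin{defn}
A \emph{subexpression} for $v$ in $\bw$ is a sequence $\bv=(v_{(0)},\dots,v_{(n)})$ from $v_{(0)}=1$ to $v_{(n)}=v$ with $v_{(k)}\in\{v_{(k-1)},v_{(k-1)}s_{i_k}\}$. An index $k\ge1$ belongs to $J^+_\bv$, $J^\circ_\bv$ or $J^-_\bv$ according as $v_{(k)}$ is greater than, equal to or less than $v_{(k-1)}$. The subexpression is \emph{distinguished} if $k\in J^-_\bv$ whenever $v_{(k-1)}s_{i_k}<v_{(k-1)}$. It is \emph{positive} if it is distinguished and $J^-_\bv=\emptyset$.
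\end{defn}

Thus $\bv$ is positive exactly when $v_{(k-1)}=\min(v_{(k)},v_{(k)}s_{i_k})$ for all $k$. If we run this rule backwards from any $v_{(n)}=v\le w$, the lifting property of the Bruhat order gives $v_{(k)}\le w_{(k)}$, and so $v_{(0)}=1$. Hence every $v\le w$ has exactly one positive subexpression, denoted $\bv_+$.

The \emph{reductions} of a flag $p=z\dot wB^+$, where $z\in U^+$, are the flags $p_k=z\dot w_{(k)}B^+$ for $0\le k\le n$. It is a standard property of Bruhat cells that these do not depend on the choice of $z$, and that the fiber of $p\mapsto p_{n-1}$ over $gB^+$ is $gB^+\dot s_{i_n}B^+/B^+$. This fiber consists of the distinct flags
\begin{equation}\label{e:fiber}
g\,x_{i_n}(m)\dot s_{i_n}B^+,\qquad m\in\K.
\end{equation}
For a sequence $\bv$ in $W$, the \emph{Deodhar component} $\cR_{\bv,\bw}$ is the set of $p\in B^+\dot wB^+/B^+$ such that $p_k\in B^-\dot v_{(k)}B^+/B^+$ for all $k$.

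\begin{defn}
For a distinguished subexpression $\bv$, let $G_{\bv,\bw}$ be the set of products $g=g_1\cdots g_n$ with
\[
g_k=\begin{cases}
\dot s_{i_k}&\text{if }k\in J^+_\bv,\\
y_{i_k}(t_k),\quad t_k\in\K^*,&\text{if }k\in J^\circ_\bv,\\
x_{i_k}(m_k)\dot s_{i_k}\inv,\quad m_k\in\K,&\text{if }k\in J^-_\bv.
\end{cases}
\]
We write $g_{(k)}=g_1\cdots g_k$. As in \cite{MR}, we also set $t_k=1$ for $k\in J^+_\bv$ and $t_k=-1$ for $k\in J^-_\bv$.
\end{defn}

\begin{prop}\label{p:param}
The set $\cR_{\bv,\bw}$ is empty unless $\bv$ is a distinguished subexpression. In that case, sending the parameters to $p=gB^+$ is a bijection $(\K^*)^{J^\circ_\bv}\times\K^{J^-_\bv}\to\cR_{\bv,\bw}$, and for all $k$ we have
\[
p_k=g_{(k)}B^+\qquad\text{and}\qquad g_{(k)}\in U^-\dot v_{(k)}.
\]
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $i=i_n$, and consider the fiber \eqref{e:fiber} over $g_{(n-1)}B^+$, where $g_{(n-1)}\in U^-\dot u$ and $u=v_{(n-1)}$.

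Suppose $us_i<u$. The fiber consists of the flags $g_{(n-1)}x_i(m)\dot s_i\inv B^+$ for $m\in\K$. Since $\dot ux_i(m)\dot u\inv\in U^-$, these representatives lie in $U^-\dot u\dot s_i\inv$, and $\dot u\dot s_i\inv$ is our representative of $us_i$.

Suppose $us_i>u$. By \eqref{e:bruhat} the fiber consists of $g_{(n-1)}\dot s_iB^+$ and the flags $g_{(n-1)}y_i(t)B^+$ for $t=m\inv\in\K^*$. The first representative lies in $U^-\dot u\dot s_i$. The others lie in $U^-\dot u$, since $\dot uy_i(t)\dot u\inv\in U^-$.

So each point of the fiber arises from exactly one distinguished choice of $v_{(n)}$ and one factor $g_n$ of the corresponding type, and $g_{(n)}\in U^-\dot v_{(n)}$.
\end{proof}

\section{The Chamber Ansatz}\label{s:ansatz}

Let $z\in U^+$ and $p=z\dot wB^+\in\cR_{\bv,\bw}$, and write $p=g_1\cdots g_nB^+$ as in Proposition~\ref{p:param}. We set
\[
h_k=[z\dot w_{(k)}],\qquad D_{k,j}=\Delta^{v_{(k)}\omega_j}_{w_{(k)}\omega_j}(z).
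\]
By \eqref{e:minor}, the \emph{chamber minor} $D_{k,j}$ equals $h_k^{\omega_j}$. In particular it is nonzero.

\begin{thm}[{\cite[Theorem~7.1]{MR}}]\label{t:ansatz}
Let $1\le k\le n$ and $i=i_k$.
\begin{enumerate}
\item For every such $k$, and in particular for $k\in J^\circ_\bv$,
\[
t_k=\frac{\prod_{j\ne i}D_{k,j}^{-a_{ji}}}{D_{k,i}\,D_{k-1,i}}.
\]
\item For $k\in J^-_\bv$,
\[
m_k=\frac{\Delta^{v_{(k-1)}\omega_i}_{w_{(k)}\omega_i}(z)\,D_{k-1,i}}{\prod_{j\ne i}D_{k,j}^{-a_{ji}}}-\Delta^{v_{(k-1)}\omega_i}_{s_i\omega_i}(g_{(k-1)}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{p:param} we have $z\dot w_{(k)}=g_{(k)}b_k$ with $b_k\in B^+$, and $b_k\in h_kU^+$ because $g_{(k)}\in U^-\dot v_{(k)}$. Comparing the equations for $k$ and $k-1$ gives
\[
g_kb_k=b_{k-1}\dot s_i.
\]
For each of the three types of factor we have $g_k\in U^+\dot s_i\alpha_i^\vee(t_k)U^+$, by \eqref{e:bruhat} and the formula for $\dot s_i\inv$. So the left side lies in $U^+\dot s_i\alpha_i^\vee(t_k)h_kU^+$, while the right side lies in $U^+h_{k-1}\dot s_i$. Uniqueness in the Bruhat decomposition yields
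\begin{equation}\label{e:recursion}
\alpha_{i}^\vee(t_k)\,h_k=s_{i}(h_{k-1}).
\end{equation}
Now use \eqref{e:weights}. Evaluating $\omega_j$ on \eqref{e:recursion} for $j\ne i$ gives $D_{k,j}=D_{k-1,j}$, and evaluating $\omega_i$ then gives (1).

For $k\in J^-_\bv$ we have $g_k\xi_i=-(m_k\xi_i+\dot s_i\xi_i)$, so
\[
z\dot w_{(k)}\xi_i=-D_{k,i}\;g_{(k-1)}(m_k\xi_i+\dot s_i\xi_i).
\]
Taking the coefficient of $\dot v_{(k-1)}\xi_i$, and recalling that $g_{(k-1)}\in U^-\dot v_{(k-1)}$, we get
\[
\Delta^{v_{(k-1)}\omega_i}_{w_{(k)}\omega_i}(z)=-D_{k,i}\Bigl(m_k+\Delta^{v_{(k-1)}\omega_i}_{s_i\omega_i}(g_{(k-1)})\Bigr).
\]
This is (2), because (1) with $t_k=-1$ says that $-D_{k,i}=D_{k-1,i}\inv\prod_{j\ne i}D_{k,j}^{-a_{ji}}$.
\end{proof}

\begin{cor}\label{c:iso}
For distinguished $\bv$, the maps $(\K^*)^{J^\circ_\bv}\times\K^{J^-_\bv}\to G_{\bv,\bw}\to\cR_{\bv,\bw}$ are isomorphisms.
\end{cor}

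\begin{proof}
Both maps are regular, and they are bijective by Proposition~\ref{p:param}. If $z$ is chosen in $U^+\cap\dot wU^-\dot w\inv$, then it is a regular function of $p$. By Theorem~\ref{t:ansatz} and induction on $k$, so are all the parameters.
\end{proof}

\section{Total positivity}\label{s:totpos}

In this section $\K=\R$, and closures are taken in the real topology. Let $T_{>0}$ be the subgroup of $T$ on which all weights are positive. It is stable under $W$, and it contains $\alpha_i^\vee(t)$ exactly when $t>0$.

\begin{defn}[\cite{Lus}]
Let $U^+_{\ge0}$ and $U^-_{\ge0}$ be the monoids generated by the $x_i(t)$ and by the $y_i(t)$ respectively, for $i\in I$ and $t>0$. The \emph{totally nonnegative part} $\B_{\ge0}$ of $\B$ is the closure of $U^-_{\ge0}B^+/B^+$. We put $\cR^{>0}_{v,w}=\cR_{v,w}\cap\B_{\ge0}$.
\end{defn}

Let $G^{>0}_{\bv_+,\bw}\cong\R_{>0}^{\ell(w)-\ell(v)}$ be the subset of $G_{\bv_+,\bw}$ on which all $t_k$ are positive.

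\begin{thm}[{\cite[Theorem~11.3]{MR}}]\label{t:totpos}
Let $v\le w$ and let $\bw$ be any reduced expression for $w$. For $p=z\dot wB^+\in\cR_{v,w}$ with $z\in U^+$, the following are equivalent.
\begin{enumerate}
\item[(a)] $p\in\B_{\ge0}$.
\item[(b)] $[z\dot w_{(k)}]\in T_{>0}$ for $k=0,\dots,n$.
\item[(c)] $p=gB^+$ for some $g\in G^{>0}_{\bv_+,\bw}$.
\end{enumerate}
Consequently $g\mapsto gB^+$ is an isomorphism of real semi-algebraic varieties from $G^{>0}_{\bv_+,\bw}$ onto $\cR^{>0}_{v,w}$.
\end{thm}

Part of this can be read off from the previous section.

\begin{lem}\label{l:bc}
Conditions \textup{(b)} and \textup{(c)} are equivalent, for any choice of $z$.
\end{lem}

\begin{proof}
Let $\cR_{\bv,\bw}$ be the component containing $p$. Since $h_0=1$, the recursion \eqref{e:recursion} shows that all $h_k$ lie in $T_{>0}$ if and only if $t_1,\dots,t_n$ are all positive. As $t_k=-1$ on $J^-_\bv$, this means that $\bv=\bv_+$ and $g_1\cdots g_n\in G^{>0}_{\bv_+,\bw}$.
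\end{proof}

\subsection{The big cell}

We need to know that $\B_{\ge0}$ is stable under $U^+_{\ge0}$, and that the theorem holds for $v=1$. These facts are classical \cite{Lus,BZ}, and a reader who accepts them may go directly to Section~\ref{s:induction}. We derive them here from the $SL_2$ identities. The commutation and closedness arguments are the usual ones.

Let $B^\circ$ be the group $T_{>0}U^+$, and put
\[
X^+=\bigcup_{u\in W}U^+_{\ge0}\,\dot uB^\circ,\qquad X^-=\bigcup_{u\in W}U^-_{\ge0}\,\dot uB^\circ.
\]

\begin{lem}\label{l:monoid}
We have $x_i(t)\B_{\ge0}\subseteq\B_{\ge0}$ for all $i\in I$ and $t>0$. Moreover $X^+=X^-$.
\end{lem}

\begin{proof}
For $t,c>0$ and $a=1+tc$ we have
\[
x_i(t)y_i(c)=y_i(c/a)\alpha_i^\vee(a)x_i(t/a),\qquad
y_i(t)x_i(c)=x_i(c/a)\alpha_i^\vee(a\inv)y_i(t/a).
\]
Also $x_i$ commutes with $y_j$ for $i\ne j$, and conjugation by $T_{>0}$ rescales parameters by positive numbers. Hence
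\begin{equation}\label{e:commute}
x_i(t)U^-_{\ge0}\subseteq U^-_{\ge0}\,x_i(\R_{>0})\,T_{>0},\qquad
y_i(t)U^+_{\ge0}\subseteq U^+_{\ge0}\,y_i(\R_{>0})\,T_{>0}.
\end{equation}
By the first inclusion $x_i(t)$ maps $U^-_{\ge0}B^+/B^+$ into itself, and so it does the same to the closure.

Next, whenever $s_iu>u$ we have $\dot u\inv x_i(\R)\dot u\subseteq U^+$. Together with the identity $y_i(t)\dot s_i=\dot s_ix_i(-t)$ and \eqref{e:bruhat}, this gives
\begin{gather*}
x_i(t)\dot uB^\circ=\dot uB^\circ,\qquad
y_i(t)\dot s_i\dot uB^\circ=\dot s_i\dot uB^\circ,\\
y_i(t)\dot uB^\circ=x_i(t\inv)\dot s_i\dot uB^\circ.
\end{gather*}
So $x_i(t)\dot uB^\circ\subseteq X^-$ and $y_i(t)\dot uB^\circ\subseteq X^+$ for \emph{every} $u\in W$ and $t>0$. By \eqref{e:commute} it follows that $U^+_{\ge0}X^-\subseteq X^-$ and $U^-_{\ge0}X^+\subseteq X^+$. As both sets contain all the cosets $\dot uB^\circ$, each contains the other.
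\end{proof}

\begin{lem}\label{l:base}
Conditions \textup{(a)} and \textup{(c)} are equivalent when $v=1$.
\end{lem}

\begin{proof}
Here $G^{>0}_{\bv_+,\bw}$ is the set $Y_\bw$ of products $y_{i_1}(t_1)\cdots y_{i_n}(t_n)$ with all $t_k>0$, so (c) implies (a).

Recall that $y\mapsto yB^+$ is an open embedding of $U^-$ in $\B$. Let $y\in U^-_{\ge0}\cap B^+\dot wB^+$. Since $y\in X^-=X^+$, we can write $yB^+=z\dot wB^+$ with $z\in U^+_{\ge0}$. Then each $z\dot w_{(k)}$ lies in $X^+=X^-$, so its torus part lies in $T_{>0}$. By Lemma~\ref{l:bc} we get $y\in Y_\bw$. Thus
\begin{equation}\label{e:lusztig}
U^-_{\ge0}\cap B^+\dot wB^+=Y_\bw
\end{equation}
for every $w$ and every reduced expression $\bw$.

In particular $U^-_{\ge0}$ is the union of the images of the finitely many maps
\[
\R_{\ge0}^n\to U^-,\qquad(t_1,\dots,t_n)\mapsto y_{i_1}(t_1)\cdots y_{i_n}(t_n),
\]
attached to reduced expressions. These maps are proper, since the sum of the projections $U^-\to U^-/U^-_i\cong\R$ takes the value $t_1+\dots+t_n$ on such a product. Therefore $U^-_{\ge0}$ is closed in $U^-$. So a flag in $\cR_{1,w}\cap\B_{\ge0}$ has the form $yB^+$ with $y\in U^-_{\ge0}$, and (c) follows from \eqref{e:lusztig}.
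\end{proof}

\subsection{The induction}\label{s:induction}

The torus part is not a continuous function on $G$. The next lemma says that its signs are nevertheless unchanged by a small step in the direction of $x_i(\R_{>0})$. Note that no positivity is required of $g$.

\begin{lem}\label{l:sign}
Let $g\in B^-\dot uB^+$ and $i\in I$, and put $u'=\min(u,s_iu)$. For all sufficiently small $\eps>0$,
\[
x_i(\eps)g\in B^-\dot u'B^+\qquad\text{and}\qquad[x_i(\eps)g]\in[g]\,T_{>0}.
\]
\end{lem}

\begin{proof}
Write $\dot u=r\dot u'$ with $r\in\{1,\dot s_i\}$. Then $g\in U^-_i\,y_i(c)\,r\,\dot u'[g]U^+$ for some $c\in\R$. Since $x_i(\eps)$ normalizes $U_i^-$,
\[
x_i(\eps)g\in U^-\,\bigl(x_i(\eps)y_i(c)r\bigr)\,\dot u'[g]U^+.
\]
According as $r=1$ or $r=\dot s_i$, the element in parentheses is
\[
\varphi_i\begin{pmatrix}1+c\eps&\eps\\c&1\end{pmatrix}\qquad\text{or}\qquad
\varphi_i\begin{pmatrix}\eps&-1-c\eps\\1&-c\end{pmatrix}.
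\]
In both cases the upper left entry $a$ is positive for small $\eps>0$, and by \eqref{e:gauss} the element lies in $U^-\alpha_i^\vee(a)x_i(\R)$. Finally $x_i(\R)\dot u'\subseteq\dot u'U^+$, because $s_iu'>u'$. Hence $x_i(\eps)g\in U^-\dot u'\,T_{>0}[g]\,U^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:totpos}]
By Lemma~\ref{l:bc} it is enough to compare (a) and (b). We keep $\bw$ fixed and use induction on $\ell(v)$, starting from Lemma~\ref{l:base}. If $v\ne1$, choose $i$ with $s_iv<v$ and put
\[
z_\eps=x_i(\eps)z\in U^+,\qquad p_\eps=x_i(\eps)p=z_\eps\dot wB^+.
\]
Apply Lemma~\ref{l:sign} to the finitely many elements $z\dot w_{(k)}$. We obtain $\delta>0$ such that, for $0<\eps<\delta$,
\begin{equation}\label{e:deform}
p_\eps\in\cR_{s_iv,w}\qquad\text{and}\qquad[z_\eps\dot w_{(k)}]\in[z\dot w_{(k)}]\,T_{>0}\quad\text{for all }k.
\end{equation}
Then
\begin{align*}
p\in\B_{\ge0}
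&\iff p_\eps\in\B_{\ge0}\ \text{ for all }\eps\in(0,\delta)\\
&\iff[z_\eps\dot w_{(k)}]\in T_{>0}\ \text{ for all $k$ and all }\eps\in(0,\delta)\\
&\iff[z\dot w_{(k)}]\in T_{>0}\ \text{ for all }k.
\end{align*}
The first equivalence holds because $\B_{\ge0}$ is stable under $x_i(\eps)$, by Lemma~\ref{l:monoid}, and is closed. The second is the induction hypothesis, and the third is \eqref{e:deform}.

So (a), (b) and (c) are equivalent. The isomorphism $G_{\bv_+,\bw}\to\cR_{\bv_+,\bw}$ of Corollary~\ref{c:iso} therefore carries the semi-algebraic set $G^{>0}_{\bv_+,\bw}$ onto $\cR^{>0}_{v,w}$, which proves the last assertion.
\end{proof}

\subsection{An example}

Take $G=SL_3$, $w=s_1s_2s_1$ and $v=s_1$, so that $\bv_+=(1,1,1,s_1)$. Let $p=y_1(t_1)y_2(t_2)\dot s_1B^+$ with $t_1,t_2\in\R^*$ of arbitrary sign. With $a=1+\eps t_1$, the deformation used in the proof is
\[
x_1(\eps)\,p=y_1\Bigl(\frac{t_1}{a}\Bigr)\,y_2(at_2)\,y_1\Bigl(\frac1{a\eps}\Bigr)B^+\in\cR_{1,w}.
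\]
The last parameter diverges as $\eps\to0$, but for small $\eps>0$ the three parameters have the signs of $t_1$, $t_2$ and $t_3=1$. So $p$ is totally nonnegative exactly when $t_1,t_2>0$.

\end{document}
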